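# The Lifetime of the Reduction of Classical to Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

Taylor's Analytic Problem of Reduction asks for quantum states whose expected position and momentum follow given classical trajectories for a given time. This paper determines how long that time can be when the state is chosen freely.

For separable potentials without heteroclinic orbits, the double well among them, every trajectory of bounded energy is followed in mean square by a pure state for a time $c/\hbar$. The constant is uniform across separatrices, where earlier uniform results stop at a multiple of $\log(1/\hbar)$. The order $1/\hbar$ is optimal unless the motion is isochronous. It is also optimal, in mean square, on KAM tori in any dimension.

Two obstructions are then shown to limit all states of bounded mean energy to a time $C\log(1/\hbar)$, even if only expected values are compared. One is a heteroclinic orbit of a separable Morse potential. The other, which needs no separability, is positive entropy.

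## Introduction

How long can a quantum particle keep to a classical orbit? The usual answer is that exponential instability ends the agreement at the Ehrenfest time, of order $\log(1/\hbar)$. That answer comes from following a Gaussian wave packet. In Taylor's formulation of reduction (Ta 1), however, the state is at our disposal, and another state may do better.

Taylor's solution, his Theorem 4.7, assumes that the evolved state stays in a compact set determined by a "comparator" operator. He leaves this assumption unverified. We dispense with it and find the order of the longest time for which a solution exists, which we call the *lifetime*. For a small fixed acceptable error the results are as follows.

| Classical motion | Lifetime | Results |
|---|---|---|
| Separable, not isochronous, no heteroclinic orbit | $\asymp 1/\hbar$ | 3.6, 4.2 |
| KAM tori (mean-square criterion) | $\asymp 1/\hbar$ | 3.3, 4.3 |
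| Separable and Morse, with a heteroclinic orbit | $\asymp\log(1/\hbar)$ | 3.2, 4.4 |
| Positive topological entropy | $\asymp\log(1/\hbar)$ | 3.2, 4.6 |

In particular, an unstable equilibrium need not shorten the lifetime. Three ideas run through the proofs:

- **Resonance.** A slow orbit near a separatrix is imitated by an ensemble of orbits of bounded period.
- **Pure states.** The energies in the ensemble are far enough apart for a superposition to behave like a mixture.
- **Counting.** A bounded energy range holds too few quantum states to produce every classical signal.

Section 1 reviews earlier work and Section 2 states the problem. Section 3 constructs the states, and Section 4 shows that no others do better.

## 1. Review

### 1) Approximating Evolutions

Hepp (He 1) and Hagedorn (Ha 1) approximate the evolution of a coherent state by a Gaussian over fixed times. Combescure and Robert (CR 1) and Hagedorn and Joye (HJ 1) reach logarithmic times, as do Bouzouina and Robert (BR 1) for observables. Taboada (Tb 1) improves the constant near normally hyperbolic sets. Far longer times are possible with an environment (HRR 1), but the evolution is then no longer unitary.

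For regular integrable motion, powers of $1/\hbar$ are available (BR 1). It is familiar that a packet made from boundedly many levels spreads on the scale $1/\hbar$; see (Ro 1), and (Tr 1) for free motion on a torus. Proposition 3.3 puts this fact in the form we need. Its constants degenerate at a separatrix.

A coherent state placed at a barrier top delocalises in logarithmic time (DR 1). From the behaviour of such states, Cametti and Presilla (CP 1) concluded that one unstable equilibrium suffices to break the correspondence on that scale. Revivals there are studied in (La 1).

The closest precedent for Theorem 3.6 is the concentration of eigenfunctions at a barrier top, proved by Colin de Verdière and Parisse (CV 1). That concerns one constant trajectory. Here we must also reproduce every departure from the barrier, at its correct time.

### 2) Obstructions

The view that quantum motion carries too little information to reproduce chaos appears in (FMR 1), and in work on quantum dynamical entropy such as (Be 1). For Anosov flows, the dispersive estimates of (AN 1) limit how long a state can remain localised along an orbit. Theorem 4.6 assumes neither uniform hyperbolicity nor localisation. Its mechanism is that of Nayak's bound on random access codes (Na 1). The use of random matrix series for bounds of this kind comes from quantum learning theory (CHY 1).

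## 2. Formulation of the Approach

### a) Fundamental Models

We use dimensionless units with unit mass. The classical and quantum Hamiltonians are
$$h=\tfrac12|p|^2+V(x),\qquad H=-\tfrac{\hbar^2}{2}\Delta+V,\qquad x\in\mathbb R^d .$$
The potential is smooth, has minimum $0$, and satisfies
$$|\partial^\gamma V|\le C_\gamma(1+V),\qquad c|x|^2\le 1+V(x)\le C(1+|x-y|)^{C}(1+V(y)).$$
It is *separable* if $V=\sum_iV_i(x_i)$, with $\min V_i=0$. A function $V_i$ is *Morse* if it has finitely many critical points, all non-degenerate.

Let $\Phi_t$ be the classical flow, $\alpha(t)=\Phi_t(\alpha)$, and $\xi(t)$ the position part of $\alpha(t)$. An orbit is *heteroclinic* if it tends to different equilibria as $t\to\pm\infty$.

Let $U(t)=e^{-itH/\hbar}$ and $a=(q,p)$, and put $\|(a-z)\psi\|^2=\sum_j\|(a_j-z_j)\psi\|^2$. The spectral projection of $H$ on $[0,\Lambda]$ is $P_\Lambda$. The lower bound on $V$ gives
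$$\|a\psi\|\le C\|(H+1)^{1/2}\psi\|.\tag{1}$$

All estimates are for sufficiently small $\hbar$, with constants independent of $\hbar$.

### b) Criteria of Identity

Fix $E>0$, the region $\Omega=\{h\le E\}$, an energy allowance $M\ge E+2$, and an acceptable error $\epsilon>0$.

**2.1 Definition**

The *weak lifetime* $T_w(\alpha)$ is the supremum of those $T$ for which some density operator $\rho$ with $\operatorname{Tr}\rho H\le M$ satisfies
$$|\operatorname{Tr}[\rho\,U(t)^*aU(t)]-\alpha(t)|<\epsilon\qquad(0\le t\le T).$$
The *strong lifetime* $T_s(\alpha)$ is the supremum of those $T$ for which some unit vector $\psi$ with $\langle\psi,H\psi\rangle\le M$ satisfies
$$\|(a-\alpha(t))U(t)\psi\|<\epsilon\qquad(0\le t\le T).$$
The lifetimes of a set are the infima over its points.

The first inequality is Taylor's criterion, and the allowance $M$ replaces his compact set of states. Clearly $T_s\le T_w$, so we seek lower bounds on $T_s$ and upper bounds on $T_w$.

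### c) Results Taken from the Literature

A *symbol* is a smooth function with $|\partial^\gamma g|\le C_\gamma(1+h)^N$ for some $N$. Its Weyl quantisation is $\hat g$.

**(A) Functional calculus** (DS 1, Chapters 7–9). We use the standard Weyl calculus. For fixed $\Lambda$, $\operatorname{rank}P_\Lambda\le C\hbar^{-d}$. Uniformly on bounded sets of symbols,
$$\|\hat gP_\Lambda\|\le C,\qquad \|[H,[H,\hat g]]P_\Lambda\|\le C\hbar^2 .$$

**(B) WKB states** (MF 1). Let $b$ be smooth and compactly supported in the open unit ball of $\mathbb R^d$, with $\|b\|_2=1$. Let $\kappa$ be a Lagrangian embedding of the closed ball in $\mathbb R^{2d}$. Maslov's canonical operator, applied to the half-density $b|dy|^{1/2}$, gives a unit vector $w_\kappa$ such that
$$\|\hat gw_\kappa\|=\|(g\circ\kappa)b\|_2+O(\hbar),\qquad \min_{\gamma\in\mathbb R}\|U(s)w_\kappa-e^{i\gamma}w_{\Phi_s\circ\kappa}\|=O(\hbar).$$
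For fixed $b$ the remainders are uniform for $0\le s\le1$, for $\kappa$ in a $C^\infty$-compact set, and for $g$ in a bounded set of symbols.

**(C) Gaussian states** (CR 1). Let $\alpha\in\Omega$, and suppose that $F=\sup_{0\le t\le T}\|D\Phi_t(\alpha)\|\le\hbar^{-1/2}$. There are normalised Gaussians $w_t$, $0\le t\le T$, with
$$\|U(t)w_0-w_t\|\le CT\sqrt\hbar F^3,\qquad \|(a-\alpha(t))w_t\|+\|(H-h(\alpha))w_t\|\le C\sqrt\hbar F .$$

**(D) Gaussian series.** Let $g_i$ be independent standard normal variables. If $J$ vectors $x^\nu$ are at mutual distance at least $r$, Sudakov's inequality (LT 1) gives
$$r\sqrt{\log J}\le C\,\mathbb E\max_\nu\sum_ig_ix_i^\nu .$$
If the $X_i$ are Hermitian $N\times N$ matrices, then (Tp 1, Chapter 4)
$$\mathbb E\Big\|\sum_i g_iX_i\Big\|\le\Big(2\log(2N)\sum_i\|X_i\|^2\Big)^{1/2}.$$

The ergodic theory we use is in (Ma 1).

## 3. A Long-Time Solution to the Analytic Problem of Reduction

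### 1. Estimate of the Error

We take $P=P_{E+2}$ as comparator. It commutes with the evolution, so no hypothesis on the evolved state is needed.

**3.1 Proposition**

Let $u\in\operatorname{Ran}P$, $w\in D(H)$ and $h(z)\le E+1$. Then for all $t$,
$$\|(a-z)U(t)u\|\le\|(a-z)w\|+C_E\|(H-h(z))w\|+C_E\|U(t)u-w\|.$$

**Proof**

Write $U(t)u=w-(1-P)w+P(U(t)u-w)$ and apply (1) to the last two terms. For the middle term use $(s+1)^{1/2}\le C|s-h(z)|$, valid for $s>E+2$. ∎

Let $\lambda(\alpha)=\limsup_{t\to\infty}t^{-1}\log\|D\Phi_t(\alpha)\|$. The next statement records what Gaussians already provide.

**3.2 Corollary**

$T_s(\Omega)\ge c\log(1/\hbar)$. If $\alpha\in\Omega$ and $\lambda(\alpha)=0$, then $T_s(\alpha)/\log(1/\hbar)\to\infty$.

**Proof**

In (C) take $u=Pw_0/\|Pw_0\|$, so that $\|u-w_0\|\le C\sqrt\hbar F$. Proposition 3.1 bounds the error by $C(1+T)\sqrt\hbar F^3$. We always have $F\le e^{CT}$, and $F=e^{o(T)}$ when $\lambda(\alpha)=0$. ∎

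### 2. States on Invariant Tori

A *compact family of tori* is a $C^\infty$-compact set of Lagrangian embeddings $\iota:(\mathbb R/2\pi\mathbb Z)^d\to\{h\le E+1\}$, each with a frequency $\omega\in\mathbb R^d$ such that $\Phi_t\iota(\theta)=\iota(\theta+t\omega)$. The energy is constant on each such torus.

**3.3 Proposition**

Given a compact family of tori and $\eta>0$, there are $R,c_0>0$ with the following property. For every point $\beta$ of every torus there is a unit vector $u$, with spectral support within $R\hbar$ of $h(\beta)$, such that
$$\|(a-\beta(t))U(t)u\|\le\eta\qquad(0\le t\le c_0/\hbar).$$

**Proof**

Let $w_\theta$ be the vector given by (B) for $\kappa(y)=\iota(\theta+y)$. Choose the support of $b$ so small that $\|(a-\iota(\theta))w_\theta\|\le\eta/2$ throughout the family. Let $e$ be the energy of the torus.

The flow carries $\iota(\theta+\cdot)$ to $\iota(\theta+s\omega+\cdot)$, which lies in the same compact set of embeddings. We may therefore iterate (B) with a fixed constant:
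$$\|(H-e)w_\theta\|\le C_1\hbar,\qquad \min_\gamma\|U(t)w_\theta-e^{i\gamma}w_{\theta+t\omega}\|\le C_1\hbar(1+t).$$
For $\beta=\iota(\theta)$, let $u$ be the normalised projection of $w_\theta$ on $|H-e|\le R\hbar$. Then $\|u-w_\theta\|\le2C_1/R$. By Proposition 3.1 the error is at most
$$\eta/2+C_EC_1(2\hbar+c_0+2/R).$$
Take $R$ large and $c_0$ small. ∎

### 3. Classical Ensembles near a Separatrix

An orbit near a separatrix waits by the equilibrium and occasionally makes an excursion. We imitate it by orbits whose periods divide its own. They all join in its excursions, and they also make excursions of their own. The next lemma, a count of Vinogradov's type, ensures that few of the unwanted excursions coincide.

Write $\|\theta\|_{\mathbb Z}$ for the distance from $\theta$ to $\mathbb Z$.

**3.4 Lemma**

Let $K\ge m\ge2$ be integers, and put $Q=m!$ and $\delta=1/(100m^2Q)$. If $\|\theta\|_{\mathbb Z}\ge1/(8QK)$, then the set
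$$S=\{k\in\mathbb Z: K\le k<2K,\ \|(1+Qk)\theta\|_{\mathbb Z}\le\delta\}$$
has at most $2K/m$ elements.

**Proof**

If distinct elements of $S$ always differ by more than $m$, then $|S|\le K/m+1\le 2K/m$. Otherwise there is an integer $1\le b\le m$ with $\beta:=\|bQ\theta\|_{\mathbb Z}\le2\delta$.

We claim that $\beta\ge8\delta m^2/K$. Suppose not, and take $k\in S$. Since $b\theta=b(1+Qk)\theta-kbQ\theta$,
$$\|b\theta\|_{\mathbb Z}\le m\delta+2K\beta\le17m^2\delta<1/(2Q).$$
Thus $\theta=j/b+\zeta$ with $j\in\mathbb Z$ and $bQ|\zeta|<1/2$. It follows that $\beta=bQ|\zeta|$, so $|\zeta|<8\delta m^2/(QK)$.

As $b$ divides $Q$, we have $(1+Qk)\theta\equiv j/b+(1+Qk)\zeta$ modulo $1$. Since $1+Qk\le2QK$,
$$\|j/b\|_{\mathbb Z}\le\delta+16m^2\delta<1/m .$$
Hence $j/b$ is an integer and $\|\theta\|_{\mathbb Z}\le|\zeta|<1/(8QK)$. This contradiction proves the claim.

Now divide the values of $k$ into residue classes modulo $b$. In each class, $(1+Qk)\theta$ is congruent modulo $1$ to a real progression of step $\pm\beta$ and length at most $K\beta/b$. This meets at most $K\beta/b+2$ of the intervals $[n-\delta,n+\delta]$, $n\in\mathbb Z$. Each interval contains at most $2\delta/\beta+1\le4\delta/\beta$ terms. Therefore
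$$|S|\le4\delta K+8\delta b/\beta\le2K/m.\qquad∎$$

**3.5 Proposition**

Let $d=1$. Suppose that $V$ has finitely many critical points and that $\Omega$ contains no heteroclinic orbit. For each $\eta\in(0,1)$ there are $c_1,T_1>0$ and a compact invariant set $\mathcal K\subset\{h\le E+1\}$ without equilibria, with the following property.

For every $\alpha\in\Omega$ and $T\ge T_1$ there are $N\ge1$ and $\beta_1,\dots,\beta_N\in\mathcal K$ such that:

(i) $|h(\beta_k)-h(\alpha)|\le\eta$;

(ii) $|h(\beta_k)-h(\beta_l)|\ge c_1|k-l|/T$;

(iii) $N^{-1}\sum_k|\beta_k(t)-\alpha(t)|^2\le37\eta^2$ for $0\le t\le T$.

**Proof**

*Step 1: the shape of slow orbits.* Let $z_*=(x_*,0)\in\Omega$ be an equilibrium, of energy $e$, which is not a local minimum. The component of $\{V\le e\}$ containing $x_*$ has no other critical point of value $e$, since two adjacent ones would be joined by a heteroclinic orbit. So each side of $x_*$ on which $V$ falls below $e$ ends at a turning point $x_0$ with $V'(x_0)\ne0$. The orbit $\sigma_0(t)=\Phi_t(x_0,0)$ tends to $z_*$ as $t\to\pm\infty$.

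A *branch* is a choice of $z_*$, of $x_0$ and of a sign $\pm$. There are finitely many branches. For small $s>0$, let $\gamma_s$ be the trajectory starting at rest near $x_0$ with energy $e\pm s$. It is periodic, and its half-period $L(s)$ is smooth and tends to infinity as $s\to0$.

The opposite turning point $\gamma_s(L(s))$ converges either to $z_*$ or to the turning point of a second homoclinic loop of $z_*$. Let $\sigma_1$ be the trajectory starting at this limit. It too tends to $z_*$ as $t\to\pm\infty$. Reading the index $j\in\mathbb Z$ modulo $2$, define
$$\Sigma_L(t)=\sigma_j(t-jL)\quad\text{for}\quad (j-\tfrac12)L\le t<(j+\tfrac12)L .$$
We call the times $jL$ the *centres* of $\Sigma_L$. We claim that
$$\sup_{t\in\mathbb R}|\gamma_s(t)-\Sigma_{L(s)}(t)|\to0\qquad(s\to0).\tag{2}$$
Within a fixed time $\tau$ of a centre, this follows from continuous dependence and periodicity. Between two consecutive such windows the position is monotone, so it lies between two values which are close to $x_*$ when $\tau$ is large and $s$ is small. The momentum is then small by conservation of energy. Both curves are therefore close to $z_*$ there, which proves (2).

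*Step 2: constants.* Let $D$ be the diameter of $\{h\le E+1\}$. Choose, in order and for all branches at once:

- $m\ge2$ with $2D^2/m\le\eta^2$, and $Q,\delta$ as in Lemma 3.4;
- $s_0\le\eta$ such that the supremum in (2) is at most $\eta$ for $s\le s_0$;
- $\tau$ such that $|\sigma_j(t)-z_*|\le\eta$ for $|t|\ge\tau$;
- $\ell\ge\max(L(s_0),\tau/\delta)$, and $T_1=2mQ\ell$;
- $s_1\in(0,s_0)$ such that $L(s)>4\ell$ for $s<s_1$.

Call $\alpha\in\Omega$ *slow* if it is one of the $z_*$, lies on a homoclinic loop, or lies on some $\gamma_s$ with $s\le s_0$ and $L(s)\ge T_1$. The slow points form an invariant neighbourhood in $\Omega$ of every $z_*$.

About each local minimum in $\Omega$, choose an invariant neighbourhood whose diameter and range of energies are at most $\eta$, and fix one periodic orbit in it. For $\alpha$ in that neighbourhood take $N=1$ and $\beta_1$ on this orbit.

The remaining points of $\Omega$ form an invariant set whose closure contains no equilibrium. For these take $N=1$ and $\beta_1=\alpha$.

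Let $\mathcal K$ be the union of that closure, the chosen orbits near minima, and the orbits $\gamma_s$ with $s_1\le s\le s_0$. Only slow $\alpha$ remain to be treated.

*Step 3: bounding the period.* For slow $\alpha$ there are a branch, a time $t_0$ and $L\in[T_1,4T]$ such that
$$|\alpha(t)-\Sigma_L(t-t_0)|\le3\eta\qquad(0\le t\le T).\tag{3}$$
This follows from (2) if $\alpha$ lies on $\gamma_s$ with $L(s)\le4T$. Otherwise $\alpha(t)$ is within $\eta$ of one of three curves: the constant $z_*$, which has no centre; a translate of $\sigma_0$, which has one; or a translate of $\Sigma_{L(s)}$, whose centres are more than $4T$ apart.

If a centre $t_1$ lies in $[-\tau,T+\tau]$, then $|t-t_1|<2T$ on $[0,T]$. The curve there is $\sigma_j(t-t_1)$, and so agrees with a translate of $\Sigma_{4T}$. If there is no such centre, both the curve and $\Sigma_{4T}(t+T)$ stay within $\eta$ of $z_*$ on $[0,T]$. This proves (3).

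*Step 4: the ensemble.* Put $K=\lfloor L/(2Q\ell)\rfloor\ge m$, so that $2QK\ell\le L\le4QK\ell$. For the $N=K$ indices $K\le k<2K$, put
$$n_k=1+Qk,\qquad L_k=L/n_k\in[\ell,4\ell].$$
By continuity there is $r_k\in[s_1,s_0]$ with $L(r_k)=L_k$. Set $\beta_k=\gamma_{r_k}(-t_0)$.

Then (i) holds because $s_0\le\eta$. Also $|1/L_k-1/L_l|\ge Q|k-l|/(4T)$, and $1/L(s)$ is Lipschitz on $[s_1,s_0]$. This gives (ii).

For (iii), write $t'=t-t_0$. If $t'$ is less than $\ell/2$ from $L\mathbb Z$, then $\Sigma_{L_k}(t')=\Sigma_L(t')$ for every $k$, because $n_k$ is odd.

Otherwise $\Sigma_L(t')$ is within $\eta$ of $z_*$, and $\theta=t'/L$ satisfies $\|\theta\|_{\mathbb Z}\ge1/(8QK)$. The point $\Sigma_{L_k}(t')$ is also within $\eta$ of $z_*$ unless $\|n_k\theta\|_{\mathbb Z}<\tau/L_k\le\delta$. By Lemma 3.4, this exception occurs for at most a fraction $2/m$ of the indices.

For all other indices, (2) and (3) give $|\beta_k(t)-\alpha(t)|\le6\eta$. The mean square is therefore at most $36\eta^2+2D^2/m\le37\eta^2$. ∎

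### 4. Choice of State

**3.6 Theorem**

Let $V$ be separable, each $V_i$ having finitely many critical points, and suppose that $\Omega$ contains no heteroclinic orbit. For every $\epsilon>0$ there are $c,\hbar_0>0$ with the following property.

For all $\hbar\le\hbar_0$ and **every** $\alpha\in\Omega$ there is a unit vector $\psi$, with spectral support within $\min(\epsilon,1)$ of $h(\alpha)$, such that
$$\|(a-\alpha(t))U(t)\psi\|<\epsilon\qquad(0\le t\le c/\hbar).$$
In particular, $T_s(\Omega)\ge c/\hbar$.

**Proof**

First let $d=1$, and fix $\eta\in(0,1)$. Take $\mathcal K$ and $c_1$ from Proposition 3.5. The orbits in $\mathcal K$ are periodic and form a compact family of tori, so Proposition 3.3 supplies $R$ and $c_0$.

Let $T=c/\hbar$, where $c\le\min(c_0,c_1/(4R))$. Let $\beta_k$ be the ensemble for $\alpha$ and $T$, and let $u_k$ be the vectors of Proposition 3.3. Put $e_k=h(\beta_k)$, and let $\Pi_k$ be the projection on $|H-e_k|\le R\hbar$. For $k\ne l$,
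$$|e_k-e_l|-2R\hbar\ge\frac{c_1\hbar|k-l|}{2c}.\tag{4}$$
The $u_k$ are thus orthonormal, and we set $\psi=N^{-1/2}\sum_ku_k$.

For any operator $X$ on $\operatorname{Ran}P$, with $Y=\Pi_kX\Pi_l$, we have
$$\Pi_k[H,X]\Pi_l=(e_k-e_l)Y+(H-e_k)Y-Y(H-e_l).$$
By (4), this implies
$$\|\Pi_kX\Pi_l\|\le\frac{2c}{c_1\hbar|k-l|}\,\|\Pi_k[H,X]\Pi_l\| .$$
Apply this twice to $G=P|a-\alpha(t)|^2P$. By (A),
$$\|\Pi_kG\Pi_l\|\le\frac{Cc^2}{c_1^2|k-l|^2},$$
where $C$ depends only on $V$ and $E$.

Now expand $\langle U(t)\psi,GU(t)\psi\rangle$. The last bound is summable in $l$, so for $0\le t\le T$,
$$\|(a-\alpha(t))U(t)\psi\|^2\le\frac1N\sum_k\big(\eta+|\beta_k(t)-\alpha(t)|\big)^2+\frac{4Cc^2}{c_1^2}\le76\eta^2+\frac{4Cc^2}{c_1^2}.$$
Choose first $\eta$ and then $c$ small. The spectral support of $\psi$ lies within $\eta+R\hbar$ of $h(\alpha)$.

For general $d$, no factor has a heteroclinic orbit of energy at most $E$. Indeed, placing the other coordinates at rest at their minima would give one in $\Omega$. Take the tensor product of the one-dimensional states for the error $\min(\epsilon,1)/d$. Squared errors and energies add over the factors. ∎

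**3.7 Remarks**

(1) The theorem applies to $V=(x^2-1)^2$ at every energy. It also applies whenever each $V_i$ has finitely many critical points with distinct values.

(2) The states are localised in mean square at each time. A small part of the wave is generally on an excursion, and which part this is changes with time. We have not tried to optimise the dependence of $c$ and $\hbar_0$ on $\epsilon$.

## 4. Limits to the Reduction

### 1. Truncation

We first replace $a$ by matrices. The lemma allows $\hbar$ to vary slightly, which is needed only in Theorem 4.6. Primes denote operators at a second value $\hbar'$.

**4.1 Lemma**

Given $M$ and $\eta>0$, there are $\Lambda,c>0$ such that $A(t)=U(t)^*P_\Lambda aP_\Lambda U(t)$ has the following property. If $\hbar\le\hbar'\le\hbar+c\hbar^2/(1+|t|)$ and $\operatorname{Tr}\rho H'\le M$, then
$$|\operatorname{Tr}[\rho\,U'(t)^*a'U'(t)]-\operatorname{Tr}[\rho A(t)]|\le\eta .$$

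**Proof**

Put $v=U'(t)\rho^{1/2}$ and $v_0=U(t)P_\Lambda\rho^{1/2}$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Since $H\le H'$, (1) bounds both $\|av\|_2$ and $\|av_0\|_2$ by $C\sqrt{M+1}$. Moreover,
$$\frac{H'}{\hbar'}-\frac H\hbar=\frac{\hbar'-\hbar}{\hbar^2}\Big(\frac{|p|^2}2-\frac\hbar{\hbar'}V\Big).$$
Duhamel's formula and (A) give $\|(U'(t)-U(t))P_\Lambda\|\le C_\Lambda c$. Hence $\|v-v_0\|_2\le\sqrt{M/\Lambda}+C_\Lambda c$.

Finally, $\|(a'-a)v\|_2\le c\|av\|_2$. The difference in question is therefore at most
$$C\sqrt{M+1}\,\big(\sqrt{M/\Lambda}+C_\Lambda c+c\big).$$
Choose $\Lambda$ large and then $c$ small. ∎

By (A), the components of $A(t)$ have norm at most $C$ and act on a space of dimension at most $C\hbar^{-d}$. When $d=1$ we write $A_1(t)$ for the position component.

### 2. Regular Motion

A separable system is *isochronous* if, for each factor, the period is locally constant on the non-constant periodic orbits of energy below $E$.

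**4.2 Theorem**

If $V$ is separable and not isochronous, there is $\epsilon_0>0$ such that $T_w(\Omega)\le C/\hbar$ for all $\epsilon\le\epsilon_0$.

**Proof**

Put all coordinates but one at rest at their minima, and take the partial trace of $\rho$. This does not increase the mean energy, so we may assume $d=1$.

Choose a compact family of periodic orbits in $\Omega$ whose frequencies fill an interval $I$ of positive length. Start each orbit at a turning point. If its half-period is $L=\pi/\omega$, its first Fourier coefficient is
$$\frac1L\int_0^L\xi(t)\cos\omega t\,dt=-\frac1\pi\int_0^L\dot\xi(t)\sin\omega t\,dt .$$
This is non-zero, since $\dot\xi$ has one sign on $(0,L)$. Let $4\epsilon_0>0$ bound its modulus from below over the family.

Apply Lemma 4.1 with $\eta=\epsilon_0$, and set
$$B(\omega)=\frac1T\int_0^Te^{-i\omega t}A_1(t)\,dt .$$
For $T$ above a fixed constant, the corresponding average of $\xi$ has modulus at least $3\epsilon_0$. If also $T<T_w(\Omega)$, it follows that $\|B(\omega)\|\ge\epsilon_0$ for every $\omega\in I$. By Plancherel's theorem,
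$$\epsilon_0^2|I|\le\int\|B(\omega)\|_2^2\,d\omega=\frac{2\pi}T\|A_1(0)\|_2^2\le\frac C{\hbar T}.\qquad∎$$

**4.3 Theorem**

Fix a compact family of tori, in any dimension, and let $\epsilon$ be small enough. The frequencies of those tori which contain a point with $T_s(\alpha)>T$ form a set of outer measure at most $C(\hbar T)^{-d}$.

Consequently, if the frequencies of the family have positive measure, as for a KAM family, the union of its tori has $T_s\asymp1/\hbar$.

**Proof**

Put $\eta=2^{-d}/6$. After dividing the family into finitely many parts, we may choose $v_1,\dots,v_d\in C_0^\infty$ with $|v_j|\le1$ and $|v_j(\iota(\theta))-e^{i\theta_j}|\le\eta$ for all $\iota$ in a given part. Then $\|\hat v_j\|\le2$ and $\|\hat v_j\|_2^2\le C\hbar^{-d}$.

Write $v_j(y)-v_j(z)=\sum_ir_i(y)(y_i-z_i)$, where the $r_i$ and all their derivatives are bounded uniformly in $z$. The Weyl calculus gives, for unit vectors $\phi$,
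$$\|(\hat v_j-v_j(z))\phi\|\le C\|(a-z)\phi\|+C\hbar .$$
Set $B_j(\nu)=T^{-1}\int_0^Te^{-i\nu t}U(t)^*\hat v_jU(t)\,dt$.

Suppose that $\psi$ meets the strong criterion for $\alpha=\iota(\theta)$ up to time $T$. For small $\epsilon$ we then have $\|B_j(\omega_j)\psi-e^{i\theta_j}\psi\|\le3\eta$. Telescoping gives
$$\|B_1(\omega_1)\cdots B_d(\omega_d)\|\ge1-3\eta\,2^d=\tfrac12 .$$
Plancherel's theorem in $d$ variables gives
$$\int\|B_1(\omega_1)\cdots B_d(\omega_d)\|_2^2\,d\omega\le C(\hbar T)^{-d}.$$
This proves the first assertion. The second follows from it and Proposition 3.3. ∎

### 3. Heteroclinic Orbits

**4.4 Theorem**

Let $V$ be separable with each $V_i$ Morse, and suppose that $\Omega$ contains a heteroclinic orbit. There is $\epsilon_0>0$ such that $T_w(\Omega)\le C\log(1/\hbar)$ for all $\epsilon\le\epsilon_0$.

**Proof**

Some factor has a heteroclinic orbit, so as before we may assume $d=1$. Reversing time if necessary, let $\xi(t)\to x_\pm$ as $t\to\pm\infty$, with $D=x_+-x_->0$. Take $\epsilon_0=\eta=D/16$ in Lemma 4.1, and put $T_0=\log(1/\hbar)$.

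Suppose that $T>T_0$ and $2T<T_w(\Omega)$. Take a state which follows $\alpha(-T)$ for time $2T$, and evolve it for time $T$. This gives $\rho$ with $|\operatorname{Tr}\rho A_1(t)-\xi(t)|\le D/8$ on $[-T,T]$. For small $\hbar$, therefore,
$$\operatorname{Tr}\rho\,(A_1(t)-A_1(-t))\ge D/2\qquad(T_0/2\le t\le T).$$

Let $\phi\in C_0^\infty(-1,1)$ be even, equal to $1$ on $[-\frac12,\frac12]$, and non-increasing on $[0,1]$. Define
$$f(t)=\frac{\phi(t/T)-\phi(t/T_0)}t,\qquad B=\int f(t)A_1(t)\,dt .$$
The function $f$ is odd, is non-negative for $t>0$, and is supported in $T_0/2\le|t|\le T$. Since $\int_0^\infty f=\log(T/T_0)$,
$$\|B\|\ge\tfrac D2\log(T/T_0).\tag{5}$$

On the other hand, $\int f(t)e^{i\nu t}dt=i(F(T\nu)-F(T_0\nu))$, where
$$F(y)=\int\phi(t)\frac{\sin yt}{t}\,dt=\pi\operatorname{sgn}y+O\big((1+|y|)^{-2}\big).$$
In an eigenbasis of $H$, with eigenvalues $E_n\le\Lambda$, it follows that
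$$|B_{nm}|\le C\big(1+T_0|E_n-E_m|/\hbar\big)^{-2}.$$
By Lemma A.1 of the Appendix, each interval of length $\hbar/T_0$ contains boundedly many $E_n$. The row sums of $|B_{nm}|$ are thus bounded, and Schur's test gives $\|B\|\le C$. By (5), $T\le CT_0$. ∎

**4.5 Corollary**

Let $V$ be separable and not isochronous, with each $V_i$ Morse, and let $\epsilon$ be small and fixed. If $\Omega$ contains a heteroclinic orbit, both its lifetimes are of order $\log(1/\hbar)$. If it does not, both are of order $1/\hbar$.

**Proof**

Combine Corollary 3.2 with Theorems 3.6, 4.2 and 4.4. ∎

### 4. Positive Entropy

From now on $V$ need not be separable.

**4.6 Theorem**

Let $\mu$ be an ergodic invariant probability measure for $\Phi_1$ on $\Omega$, with positive entropy. There is $\epsilon_0>0$, and for each $M$ a constant $C$, such that for $\epsilon\le\epsilon_0$,
$$\limsup_{\hbar\to0}\frac{T_w(\alpha)}{\log(1/\hbar)}\le C\qquad\text{for }\mu\text{-almost every }\alpha .$$

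**Proof**

Put $d_n(\alpha,\beta)^2=n^{-1}\sum_{j=0}^{n-1}|\alpha(j)-\beta(j)|^2$.

*Step 1: classical signals are numerous.* Choose a finite partition of phase space with $\mu$-null boundaries and entropy rate $3\kappa>0$. Choose $\vartheta>0$ so small that at most $e^{\kappa n}$ itineraries of length $n$ differ from a given one in at most $2\vartheta n$ places. Choose $s>0$ so that the $s$-neighbourhood $Z$ of the boundaries has $\mu(Z)<\vartheta$. Put $r=s\sqrt\vartheta$.

Let $Y_n$ be the set of points whose $n$-cylinder has measure at most $e^{-2\kappa n}$, and which visit $Z$ at most $\vartheta n$ times in the first $n$ steps. By the Shannon–McMillan–Breiman and Birkhoff theorems, almost every point lies in $Y_n$ for all large $n$.

Let $\alpha\in Y_n$ and $d_n(\alpha,\beta)\le r$. The two orbits are at distance $s$ or more at no more than $\vartheta n$ of the $n$ times. Their itineraries therefore differ in at most $2\vartheta n$ places. Hence
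$$\mu\{\beta\in Y_n:d_n(\alpha,\beta)\le r\}\le e^{-\kappa n}.\tag{6}$$

*Step 2: quantum signals are few.* Take $\epsilon_0=\eta=r/8$ in Lemma 4.1, and let that lemma and (A) hold for $\hbar\le\hbar_0$. Let $\sigma>0$. Let $W_n$ be the set of $\alpha\in Y_n$ such that $T_w(\alpha)>n$ for at least one value of Planck's constant in $[e^{-\sigma n},\hbar_0]$.

Cover this interval by a grid of spacing $ce^{-2\sigma n}/(1+n)$, beginning at its left end. Let $X_1,\dots,X_{2dn}$ be the direct sums, over the grid, of the components of $A(0),\dots,A(n-1)$. These are Hermitian matrices of norm at most $C$ and of size
$$N\le C(1+n)e^{(d+2)\sigma n}.$$
By Lemma 4.1, each $\alpha\in W_n$ has a positive matrix $\rho_\alpha$, of trace at most one, such that the vector $(\operatorname{Tr}\rho_\alpha X_i)_i$ is within $r\sqrt n/4$ of $(\alpha(0),\dots,\alpha(n-1))$.

Suppose that $J$ points of $W_n$ are at mutual $d_n$-distance greater than $r$. Their vectors are at mutual distance at least $r\sqrt n/2$. By (D),
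$$r\sqrt{n\log J}\le C\,\mathbb E\Big\|\sum_ig_iX_i\Big\|\le C\sqrt{n\log 2N}.$$
So $\log J\le C_2(\sigma n+\log n)$ for $n\ge2$, with $C_2$ independent of $\sigma$ and $n$.

*Step 3: comparison.* Choose $\sigma=\kappa/(2C_2)$. The balls of radius $r$ about a maximal separated set cover $W_n$. By (6), $W_n$ has outer measure at most $n^{C_2}e^{-\kappa n/2}$, which is summable.

Almost every $\alpha$ therefore lies in $Y_n\setminus W_n$ for all large $n$. Taking $n=\lceil\sigma^{-1}\log(1/\hbar)\rceil$ gives $T_w(\alpha)\le n$ for all small $\hbar$. ∎

**4.7 Corollary**

(i) If the flow on $\Omega$ has positive topological entropy, both lifetimes of $\Omega$ are of order $\log(1/\hbar)$ for small $\epsilon$.

(ii) For Lebesgue-almost every $\alpha\in\Omega$, the following are equivalent: $\lambda(\alpha)>0$; and $T_w(\alpha)=O(\log(1/\hbar))$ for some $\epsilon>0$.

**Proof**

(i) The variational principle supplies an ergodic measure of positive entropy. Apply Theorem 4.6 and Corollary 3.2.

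(ii) If $\lambda(\alpha)=0$, use Corollary 3.2. For the converse, consider Liouville measure on a regular energy surface. By Pesin's formula its entropy is the mean sum of the positive Lyapunov exponents. By Ruelle's inequality, the entropy of each ergodic component is at most its own sum. Equality therefore holds for almost every component, and Theorem 4.6 applies to those with $\lambda>0$.

The sets $\{T_w>T\}$ are open, so the property in question defines a Borel set. We may thus integrate over the components and over the energy. ∎

**4.8 Remarks**

The results give orders of magnitude, and leave the best constants open. They also leave open the lifetime of the whole of $\Omega$ for non-separable systems of zero topological entropy.

## Appendix: Counting Eigenvalues

The following bound is of the kind given by singular Bohr–Sommerfeld rules (CV 1). We give a direct proof, uniform in the energy, by the Liouville–Green method.

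**A.1 Lemma**

Let $d=1$ and let $V$ be Morse. Each subinterval of $[0,\Lambda]$ of length at most $\hbar/\log(1/\hbar)$ contains at most $C_\Lambda$ eigenvalues of $H$.

**Proof**

For $e\in[0,\Lambda]$ put $k=\sqrt{2(e-V)_+}$, and let $N(e)$ count the eigenvalues below $e$. We first show that, uniformly in $e$,
$$N(e)=\frac1{\pi\hbar}\int k\,dx+O(1).\tag{7}$$
By Sturm's theorems, $N(e)$ differs by $O(1)$ from the number of zeros of any non-trivial real solution of $Hy=ey$. Each interval on which $V>e$ contains at most one zero.

Cover $\{V\le\Lambda\}$ by finitely many non-overlapping compact intervals, each containing exactly one critical point, at an end. Fix one of them. Let $v$ be its critical value, and put $g=|e-v|^{1/2}$. On this interval $V$ is monotone and $|V'|\asymp|V-v|^{1/2}$. On the part where $V\le e$ it follows that
$$|V'|\le C(k+g),\qquad \operatorname{length}\{k\le\kappa\}\le\frac{C\kappa^2}{\kappa+g}.\tag{8}$$

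Define $\kappa_0>0$ by $\kappa_0^3=\hbar(\kappa_0+g)$. By (8) and Sturm comparison, the part $k\le\kappa_0$ contributes $O(1)$ both to the number of zeros and to $\hbar^{-1}\int k$.

On the part $k\ge\kappa_0$, put $s=\hbar^{-1}\int k\,dx$ and $Y=k^{1/2}y$. Then
$$Y_{ss}+(1+\varrho)Y=0,\qquad \varrho=\hbar^2k^{-3/2}(k^{-1/2})'' .$$
Splitting into the ranges $\kappa\le k\le2\kappa$ with $\kappa=2^j\kappa_0$, $j\ge0$, and using (8), we find
$$\int|\varrho|\,ds\le C\hbar\int(k^{-3}+V'^2k^{-5})\,dx\le C\sum_\kappa\frac{\hbar(\kappa+g)}{\kappa^3}\le C .$$
The Prüfer angle of $Y$ satisfies $\varphi_s=1+\varrho\sin^2\varphi$. The number of zeros on this part is therefore $\pi^{-1}\int ds+O(1)$, which proves (7).

The derivative in $e$ of the interval's contribution to $\int k\,dx$ is $\int_{k>0}k^{-1}dx$. By (8) and a dyadic sum, this is at most $C(1+|\log|e-v||)$. Hence $\int k\,dx$ changes by at most $C\delta\log(1/\delta)$ over an energy interval of small length $\delta$. Put $\delta=\hbar/\log(1/\hbar)$ in (7). ∎
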